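\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Curvature estimates for 4D steady solitons: a short proof]
{A short proof of the curvature estimates for four-dimensional gradient steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, by one maximum principle argument for one function, that $|Rm|\le CR$ on a complete noncompact, non Ricci-flat, 4-dimensional gradient steady Ricci soliton if either $Ric>0$ and $R$ attains its maximum, or $R\to 0$ at infinity. No preliminary bound on the curvature is needed.
\end{abstract}

\maketitle

\section{The results}

A {\it gradient steady Ricci soliton} $(M^n,g_{ij},f)$ consists of a connected Riemannian manifold and a smooth {\it potential function} $f$ on it, related by
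\begin{equation}\label{soliton}
R_{ij}+\nabla_i\nabla_jf=0.
\end{equation}
The basic complete examples, apart from Ricci-flat manifolds, are Hamilton's cigar and the Bryant soliton. The scalar curvature $R$ of a complete steady soliton is always bounded, and for the study of singularities of the Ricci flow one would like to know when it controls the full curvature tensor $Rm$.

In dimension $n=4$, Munteanu-Wang \cite{MW} proved $|Rm|\le CR$ for shrinking solitons with bounded scalar curvature. Cao-Cui \cite{CaoCui} carried their method over to two classes of steady solitons. When $Ric>0$ and $R$ attains its maximum, they showed that $|Rm|\le C$, and that $|Rm|\le CR$ if $R$ decays at most linearly. When the soliton is not Ricci-flat and $R\to0$, they showed for each $0<a<1$ that $|Ric|^2\le CR^a$ and $|Rm|\le C$, and that $|Rm|^2\le CR^a$ if $R$ decays at most polynomially. The sharp bound $|Rm|\le CR$, with no condition on the rate of decay, was later obtained by Chan \cite{Chan} for the second class and by Cao \cite{Cao} for the first. Chan-Ma-Zhang \cite{CMZ} proved it for every complete non Ricci-flat 4-dimensional steady soliton whose curvature is already known to be bounded.

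In this paper we give a short common proof of the two theorems of Cao-Cui, in the sharp form due to Cao and to Chan:

\begin{theorem}\label{thm1}
If a complete noncompact gradient steady Ricci soliton $(M^4,g_{ij},f)$ has $Ric>0$, and $R$ has a maximum point $x_0$, then there is a constant $C>0$ with
$$|Rm|\le CR\quad\mbox{on } M^4.$$
\end{theorem}

\begin{theorem}\label{thm2}
If a complete noncompact gradient steady Ricci soliton $(M^4,g_{ij},f)$ is not Ricci-flat, and $\lim_{x\to\infty}R(x)=0$, then there is a constant $C>0$ with
$$|Rm|\le CR\quad\mbox{on } M^4.$$
\end{theorem}

\begin{remark}
Since $R$ is positive and bounded (see Section 2), the estimate $|Rm|\le CR$ gives $\sup_M|Rm|<\infty$ and $|Ric|^2+|Rm|^2\le C'R^a$ for $0<a\le 2$. Thus every assertion of Theorems 1.1 and 1.2 in \cite{CaoCui} follows.
\end{remark}

The earlier route to these results goes in stages. The two theorems of \cite{CaoCui} take five localized maximum principle arguments. The proof of Theorem \ref{thm2} in \cite{Chan} starts from the bounds of \cite{CaoCui} on $Ric$ and $Rm$, then improves the bound on $Ric$, and then the bound on $Rm$. Here there are no intermediate curvature estimates. Both theorems are read off at a maximum point of
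$$G=(1-\delta^3r)^2\,\frac{|Rm|+\lambda|Ric|^2}{R+\delta},$$
where $r$ is a distance function and $\delta>0$ is small.

The numerator of $G$ comes from \cite{MW}, and its quotient by $R$ appears in \cite[Proposition 3.2]{CaoCui}. The use of a large multiple of $\Delta_fR=-2|Ric|^2$ to absorb error terms follows Chan \cite{Chan} (see also \cite[Section 5]{Cao}), and adding a constant to $R$ in a pinching quotient is a familiar device in Ricci flow (cf.\ \cite{Knopf}). Our contribution is the way these are combined. First, with the shift $\delta$ and the radius $\delta^{-3}$, the cut-off errors are negligible however fast $R$ decays, and the resulting bound is independent of $\delta$. Second, $|Ric|$ has to be controlled only at the maximum point, where the numerator of $G$ already controls it well enough.

\section{Preliminaries}

We write $\Delta_f=\Delta-\nabla f\cdot\nabla$. We also write $r(x)=d(x_0,x)$ and $B(t)=\{r\le t\}$, where in Theorem \ref{thm2} the base point $x_0$ is arbitrary. The only facts about solitons that the proofs quote are the following classical local identities; see \cite{Ha95F, PW}, or \cite[Lemmas 2.1 and 2.2]{Cao}.

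\begin{lemma}
On a gradient steady soliton, $R+|\nabla f|^2$ equals a constant $C_0$, and
\begin{gather}
\nabla_iR=2R_{ij}\nabla_jf,\qquad R_{ijkl}\nabla_lf=\nabla_jR_{ik}-\nabla_iR_{jk},\label{first}\\
\Delta_fR=-2|Ric|^2,\qquad \Delta_fR_{ik}=-2R_{ijkl}R_{jl},\qquad \Delta_fRm=Rm\ast Rm,\label{second}
\end{gather}
where $Rm\ast Rm$ is a universal quadratic expression in $Rm$.
\end{lemma}

From \eqref{second}, the formula $\Delta_f|T|^2=2|\nabla T|^2+2\langle T,\Delta_fT\rangle$, and Kato's inequality $|\nabla|Rm||\le|\nabla Rm|$, we get
\begin{equation}\label{bochner}
\Delta_f|Ric|^2\ge2|\nabla Ric|^2-4|Rm||Ric|^2,\qquad \Delta_f|Rm|\ge-c_0|Rm|^2
\end{equation}
wherever $Rm\ne0$, with $c_0>0$ depending only on the dimension.

\begin{lemma}\label{basic}
Under the hypotheses of either theorem, $R>0$ on $M$, and there is a constant $\kappa>0$ such that $|\nabla f|\ge\kappa$ outside a compact set.
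\end{lemma}

\begin{proof}
For Theorem \ref{thm1}, $R>0$ is clear, and we argue as in Cao-Chen \cite{CaoChen}. At $x_0$ we have $2Ric(\nabla f)=\nabla R=0$, so $\nabla f(x_0)=0$. Choose $\kappa>0$ with $Ric\ge\kappa g$ on $B(1)$. Along any unit speed geodesic $\gamma$ from $x_0$, \eqref{soliton} gives
$$|\nabla f|(\gamma(\ell))\ge-(f\circ\gamma)'(\ell)=\int_0^\ell Ric(\gamma',\gamma')\,dt\ge\kappa\quad\mbox{for }\ell\ge1.$$

For Theorem \ref{thm2}, suppose $R\le0$ somewhere. Then $R$ attains its minimum, because $R\to0$ at infinity. As $\Delta_fR=-2|Ric|^2\le 0$, the strong maximum principle makes $R$ constant, and hence $Ric\equiv0$, which is excluded. So $R>0$, and $|\nabla f|^2=C_0-R\to C_0>0$ at infinity.
\end{proof}

From now on $(M^4,g_{ij},f)$ satisfies the hypotheses of one of the two theorems. Then $C_0>0$, and we rescale the metric so that $C_0=1$; this affects neither the hypotheses nor the conclusion. Using \eqref{first}, we have
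\begin{equation}\label{norm}
0<R\le1,\qquad|\nabla f|\le1,\qquad|\nabla R|\le2|Ric|.
\end{equation}
In particular, $Ric$ and $Rm$ vanish nowhere, and $|Rm|$ is smooth.

\section{A differential inequality on 4D gradient steady solitons}

The assumption $n=4$ is needed for the following observation of Munteanu and Wang, which we state in the form given in \cite{Chan, Cao} and prove for completeness.

\begin{lemma}\label{MWlemma}{\bf (Munteanu-Wang \cite{MW})}
There is a universal constant $c_1>0$ such that, wherever $\nabla f\neq0$,
$$|Rm|^2\le c_1\left(|Ric|^2+\frac{|\nabla Ric|^2}{|\nabla f|^2}\right).$$
\end{lemma}

\begin{proof}
The linear map $T\mapsto(Ric(T),\{T_{ijk4}\})$ on algebraic curvature tensors of $\mathbb R^4$ is injective. Indeed, an element of its kernel is a curvature tensor on $\mathbb R^3$ with zero Ricci tensor, and in dimension three the Ricci tensor determines the curvature tensor. Hence $|T|^2\le c\,(|Ric(T)|^2+\sum T_{ijk4}^2)$ for a universal $c$. Apply this to $Rm$ in an orthonormal basis with $e_4=\nabla f/|\nabla f|$, where $\sum R_{ijk4}^2\le4|\nabla Ric|^2/|\nabla f|^2$ by \eqref{first}.
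\end{proof}

The next computation is that of \cite{MW, CaoCui}, except that we keep the Ricci terms rather than assume a bound for them.

\begin{proposition}
There are constants $\lambda\ge1$ and $A\ge1$ such that, outside a compact set, $v=|Rm|+\lambda|Ric|^2$ satisfies
\begin{equation}\label{key}
\Delta_fv\ge v^2-A\left(1+|Ric|^2\right)|Ric|^2.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $\kappa\le|\nabla f|\le1$ outside a compact set. There Lemma \ref{MWlemma} gives
$$|\nabla Ric|^2\ge c_1^{-1}\kappa^2|Rm|^2-|Ric|^2.$$
Choose $\lambda\ge1$ with $2\lambda c_1^{-1}\kappa^2\ge c_0+3$. Then, by \eqref{bochner},
\begin{align*}
\Delta_fv&\ge3|Rm|^2-4\lambda|Rm||Ric|^2-2\lambda|Ric|^2\\
&=v^2+2\left(|Rm|-\tfrac32\lambda|Ric|^2\right)^2-\tfrac{11}2\lambda^2|Ric|^4-2\lambda|Ric|^2.
\end{align*}
So \eqref{key} holds with $A=6\lambda^2$.
\end{proof}

\section{The proof of Theorems 1.1 and 1.2}

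To cut off with the distance function we use a standard Laplacian comparison (cf.\ \cite{P1, WW}), stated in terms of Calabi's barriers \cite{Calabi} so that it applies on the cut locus as well.

\begin{lemma}\label{comparison}
If $r(q)>1$, then there is a smooth function $s$ near $q$ such that
$$s\ge r,\qquad s(q)=r(q),\qquad|\nabla s|=1,\qquad\Delta_fs(q)\le4.$$
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be the last unit segment of a unit speed minimal geodesic from $x_0$ to $q$. Put $p=\gamma(0)$ and $s=r(p)+d(p,\cdot)$. Since $\gamma$ extends past $p$ as a minimal geodesic, $p$ and $q$ are not cut points of each other. So $s$ is smooth near $q$, and the first three properties are clear. Let $E_1,E_2,E_3$ be parallel orthonormal fields along $\gamma$ normal to $\gamma'$. The second variation formula for the fields $tE_i$, together with \eqref{soliton}, gives
\begin{align*}
\Delta s(q)&\le3-\int_0^1t^2Ric(\gamma',\gamma')\,dt=3+\int_0^1t^2(f\circ\gamma)''\,dt\\
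&=3+(\nabla f\cdot\nabla s)(q)-\int_0^12t\,(f\circ\gamma)'\,dt.
\end{align*}
The last integral has absolute value at most $1$, since $|\nabla f|\le1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix $r_0\ge1$ so that \eqref{key} holds outside $B(r_0)$ and, in the case of Theorem \ref{thm2}, also $R\le1/(2A)$ there. Set
$$C=\max\Big\{A,\ \max_{B(r_0)}\frac vR\Big\}.$$
We claim that, for every $0<\delta\le1/(40A)$,
\begin{equation}\label{claim}
G=(1-\delta^3r)^2\frac v{R+\delta}\le C\quad\mbox{on }B(\delta^{-3}).
\end{equation}
Letting $\delta\to0$ at a fixed point then gives $|Rm|\le v\le CR$, as required.

Suppose instead that the maximum $m=G(q)$ of $G$ on the compact set $B(\delta^{-3})$ exceeds $C$. Then $r_0<r(q)<\delta^{-3}$. Take $s$ from Lemma \ref{comparison}, and put
$$\varphi=1-\delta^3s,\qquad h=m\varphi^{-2}.$$
Near $q$ we have $0<\varphi\le1-\delta^3r\le1$. Hence $h\ge m>A\ge1$, and
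\begin{equation}\label{touch}
v\le(R+\delta)h\quad\mbox{near $q$, with equality at $q$.}
\end{equation}

All remaining computations are at $q$. By Lemma \ref{comparison},
\begin{align*}
|\nabla h|&=2\delta^3m\varphi^{-3}\le2\delta^3h^{3/2},\\
\Delta_fh&=2\delta^3m\varphi^{-3}\Delta_fs+6\delta^6m\varphi^{-4}\le14\delta^3h^2.
\end{align*}
By \eqref{norm} and \eqref{touch}, $\delta h\le v\le2h$ and $|\nabla R|\le2|Ric|\le2v^{1/2}\le3h^{1/2}$. Since $v-(R+\delta)h$ has a local maximum at $q$, it follows that
\begin{align*}
\Delta_fv&\le h\,\Delta_fR+(R+\delta)\Delta_fh+2\nabla R\cdot\nabla h\\
&\le-2h|Ric|^2+28\delta^3h^2+12\delta^3h^2\\
&\le-2h|Ric|^2+v^2,
\end{align*}
where the last step uses $40\delta\le1$ and $\delta h\le v$. Comparing with \eqref{key} and dividing by $|Ric|^2>0$, we obtain $2h\le A+A|Ric|^2$. As $h>A$, this yields
\begin{equation}\label{last}
h<A|Ric|^2.
\end{equation}
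However, in Theorem \ref{thm1} the Ricci tensor is positive, so
$$A|Ric|^2\le AR^2\le A<h,$$
while in Theorem \ref{thm2} we have $R+\delta\le1/A$, so
$$A|Ric|^2\le Av=A(R+\delta)h\le h.$$
Each contradicts \eqref{last}. This proves \eqref{claim}, and with it both theorems.
\end{proof}

\begin{remark}
The constant $A$ depends only on $\kappa$. Let $A_0\ge 1$ be its value for $\kappa=1/2$. With the normalization $R+|\nabla f|^2=1$, the same proof shows that in Theorem \ref{thm2} the hypothesis $R\to0$ can be weakened to $R\le1/(2A_0)$ outside a compact set. Indeed, $|\nabla f|\ge1/2$ there, and $R>0$ follows from the strong maximum principle and B.-L. Chen's theorem \cite{BChen} that complete steady solitons have $R\ge0$.
\end{remark}

\end{document}
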